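# Triangles with a minuscule side: the converse, arbitrary vectors, and the exact coefficient ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a Weyl group and $a$ a minuscule vector. Cornut proved that the real invariants of the stabilizer $W_a$ are generated by the $W$-invariants and their translates by $a$. We determine exactly the commutative rings over which this holds. We extend the theorem to every dominant vector, with a case-free proof and a sharp bound on the characteristic. We also classify all vectors with Cornut's property, for all finite real and complex reflection groups and for Weyl groups in good characteristic.

## 1. Introduction

Let a finite group $G$ act linearly on a vector space $V$ over a field $k$, and let $a\in V$. Put $(\tau_af)(v)=f(v+a)$, and write $A\cdot B$ for the algebra generated by subalgebras $A$ and $B$. Call $a$

- **rigid** if $b'\in Gb$ and $a+b'\in G(a+b)$ imply $b'\in G_ab$;
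- **generating** if $k[V]^{G_a}=k[V]^G\cdot\tau_ak[V]^G$.

Rigidity says that a triangle with side $a$ is determined, up to $G$, by the orbits of its three sides. Invariants separate orbits, so generating vectors are rigid.

Neither property changes if $a$ is conjugated, multiplied by a nonzero scalar, or shifted by a $G$-fixed vector. For a product of groups acting on a direct sum, both can be checked factor by factor.

### Previous results

Cornut [Co] proved that minuscule coweights are generating, hence rigid, for Weyl groups over $\mathbb R$. His proof treats the types $A,B,C,D,E_6,E_7$ separately. He noted that the minuscule vectors of the dual root system also work, and gave a non-rigid vector in type $A_2$.

Over $\mathbb C$, a related result for minuscule weights, with derivatives in place of translates, follows from work of Bezrukavnikov and Finkelberg; see [Ha, §§3 and 4.1]. For two standard parabolic subgroups of a *finite* Coxeter group, the two invariant rings generate the invariant ring of the intersection. This follows from condition $(\star)$ of [ESW, EKLP], and we use it as a local ingredient.

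I know of no earlier converse to Cornut's theorem, and no version with sharp coefficients.

### Notation

Let $(X,R,Y,R^\vee)$ be a root datum with $R$ reduced and irreducible. Assume throughout that $X/\mathbb ZR$ and $Y/\mathbb ZR^\vee$ are torsion-free, as for $GL_n$. Every type has such a datum: give $Y$ the basis $\{\alpha_i^\vee,\varpi_i\}$, and define $\alpha_j$ by the Cartan matrix and $\alpha_j(\varpi_i)=\delta_{ij}$.

We use the following notation.

- $\Delta=\{\alpha_i\}$ is a base, numbered as in [B], and $\theta=\sum n_i\alpha_i$ is the highest root.
- $W$ is the Weyl group and $w_0$ its longest element.
- $\varpi_i\in Y$ satisfies $\alpha_j(\varpi_i)=\delta_{ij}$. It exists because $X/\mathbb ZR$ is torsion-free.
- $S_\Lambda=\Lambda\otimes\operatorname{Sym}X$ for a commutative ring $\Lambda$.
- $V_k=Y\otimes k$, and $E=V_{\mathbb R}$ carries a $W$-invariant inner product.

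A prime is *bad* if it divides some $n_i$. All other characteristics, including $0$, are *good*.

A coweight $\mu\in Y$ is *minuscule* if it is dominant and $\theta(\mu)=1$. In that case write
$$\mu-w_0\mu=\sum_i m_i\alpha_i^\vee,\qquad N=\max_i m_i .$$
Up to diagram automorphisms and $W$-fixed vectors, the plates of [B] give the following table.

| $R$ | $\mu$ | $W_\mu$ | $(m_i)$ | $N$ |
|---|---|---|---|---|
| $A_{r+s-1}$ | $\varpi_r$ | $A_{r-1}\times A_{s-1}$ | $\min(i,r,s,r+s-i)$ | $\min(r,s)$ |
| $B_n$, $n\ge2$ | $\varpi_1$ | $B_{n-1}$ | $2,\dots,2,1$ | $2$ |
| $C_n$, $n\ge2$ | $\varpi_n$ | $A_{n-1}$ | $1,2,\dots,n$ | $n$ |
| $D_n$, $n\ge4$ | $\varpi_1$ | $D_{n-1}$ | $2,\dots,2,1,1$ | $2$ |
| $D_n$, $n\ge4$ | $\varpi_n$ | $A_{n-1}$ | $1,\dots,n-2,\lfloor\frac{n-1}2\rfloor,\lfloor\frac n2\rfloor$ | $n-2$ |
| $E_6$ | $\varpi_1$ | $D_5$ | $2,2,3,4,3,2$ | $4$ |
| $E_7$ | $\varpi_7$ | $E_6$ | $2,3,4,6,5,4,3$ | $6$ |

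### New results

**Theorem A (exact coefficient ring).** *Let $\mu$ be minuscule. For every commutative ring $\Lambda$,*
$$S_\Lambda^{W_\mu}=S_\Lambda^W\cdot\tau_\mu S_\Lambda^W\iff N!\text{ is invertible in }\Lambda .$$
*Over an algebraically closed field of characteristic $p>0$, the vector $\mu$ is rigid if and only if $p>N$.*

Cornut's theorem is the case $\Lambda=\mathbb R$. The threshold allows some primes dividing $|W|$ and excludes some good primes. For $E_7$, the equality holds in characteristic $7$ and fails in characteristic $5$.

The affine Weyl group $\widetilde W=W\ltimes\mathbb ZR^\vee$ acts on $E$ and on every $V_k$. Let
$$C=\{v\in E:\ \alpha_i(v)\ge0\text{ for all }i,\ \theta(v)\le1\}$$
be the closed fundamental alcove. For $a\in C$, put $\Omega(a)=W\widetilde W_a\cdot0\subset\mathbb ZR^\vee$. Let $N(a)$ be the largest coefficient of a simple coroot in an element of $\Omega(a)$.

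**Theorem B (arbitrary vectors).** *Let $a\in C$, and let $k$ be algebraically closed of good characteristic $p\ge0$. The following are equivalent:*

1. $S_k^{W_a}=S_k^W\cdot S_k^{\widetilde W_a}$;
2. $Wb\cap\widetilde W_ab=W_ab$ *for all* $b\in V_k$;
3. $p=0$ *or* $p>N(a)$.

*In particular, every dominant $a\in E$ satisfies*
$$S_{\mathbb R}^{W_a}=S_{\mathbb R}^W\cdot\tau_aS_{\mathbb R}^{\langle W_a,\,s_\theta\rangle}.\tag{1}$$

For minuscule $a$ we have $\langle W_a,s_\theta\rangle=W$, so (1) is Cornut's theorem. Formula (1) also applies to $E_8$, $F_4$ and $G_2$, which have no minuscule coweights.

**Theorem C (classification).** *Let $\mathcal L$ consist of the pairs $(W,W_\mu)$ in the table, together with $(I_2(m),A_1)$ for $m\ge5$ and $(H_3,I_2(5))$.*

1. *Let $G$ be an irreducible finite real or complex reflection group, and let $a\ne0$. Then $a$ is rigid if and only if it is generating. This happens exactly when $G$ is a real reflection group, or the complexification of one, and $(G,G_a)\in\mathcal L$.*
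2. *Let $k$ be algebraically closed of good characteristic $p>0$, and let $a\in V_k$ not be fixed by $W$. Then $a$ is rigid if and only if it is generating. This happens exactly when $(W,W_a)$ is $(G_2,A_1)$ or is a pair in the table with $p>N$.*

The list $\mathcal L$ is the one that occurs, for finite groups, in Stembridge's classification of fully commutative parabolic quotients [St].

## 2. Three lemmas

In §§2–4, $k$ is algebraically closed of good characteristic $p\ge0$, and $S=S_k$.

An affine root $\gamma=\alpha+m$, with $\alpha\in R$ and $m\in\mathbb Z$, defines a reflection $s_\gamma(v)=v-\gamma(v)\alpha^\vee$ on both $E$ and $V_k$. We write $\bar g\in W$ for the linear part of $g\in\widetilde W$. We use these standard facts.

**(F1)** Let $P\subset\widetilde W$ be generated by reflections, and let $\Pi\subset E$ be a closed chamber of $P$. Then $P$ is a Coxeter group on the reflections in the walls of $\Pi$. It is transitive on its chambers, and each orbit in $E$ meets $\Pi$ exactly once. The stabilizer of $x\in\Pi$ is generated by the reflections in the walls through $x$. See [B, V §3].

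**(F2)** For a good prime $p$ and any $R'\subset R$, the groups $X/\mathbb ZR'$ and $Y/\mathbb ZR'^\vee$ have no $p$-torsion. This follows from [SS, I §4] and our torsion-freeness assumption. Hence every set of roots, or of coroots, has the same rank over $k$ as over $\mathbb Q$.

**(F3)** Every element of a finite Weyl group is a product of reflections in linearly independent roots [Ca, Lemmas 2 and 3].

**(F4)** In an infinite Coxeter group of finite rank, every Coxeter element has infinite order [Ho].

**(F5)** Let $G\subset W$ be a reflection subgroup, with root system $R'$, a chosen base, and longest element $w_G$. The Demazure operators $\partial_s=(1-s)/\alpha_s$ define operators $\partial_w$ on $\operatorname{Sym}X$ for $w\in G$. The product $\partial_v\partial_w$ is $\partial_{vw}$ if the lengths add, and is $0$ otherwise. The ideal $\partial_{w_G}(\operatorname{Sym}^{\ell(w_G)}X)\subset\mathbb Z$ is generated by the torsion index, a positive integer. For each of its prime factors $q$, some $Y/\mathbb ZR''^\vee$ with $R''\subset R'$ has $q$-torsion. See [D].

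By (F2) and (F5), if the bad primes of $R$ are invertible in $\Lambda$, there is $f_G\in S_\Lambda$ with $\partial_{w_G}f_G=1$.

For $b\in V_k$, let $P(b)\subset\widetilde W$ be generated by the $s_\gamma$ with $\gamma(b)=0$ in $k$. This group fixes $b$.

**Lemma 1.**

1. *If $g\in\widetilde W$ fixes both $b\in V_k$ and a point of $E$, then $g\in P(b)$.*
2. *If $u,w\in W$ and $V_k^w\subset V_k^u$, then $E^w\subset E^u$.*
3. *For $b\in V_k$, the stabilizer $W_b$ is a parabolic subgroup of $W$.*

*Proof.* Suppose $g$ fixes $z\in E$. Apply (F3) in $\widetilde W_z$ to write $g=s_{\gamma_1}\cdots s_{\gamma_r}$, where the $\gamma_i$ vanish at $z$ and have independent linear parts $\beta_i$. For $v$ in $V_k$ or in $E$,
$$v-gv=\sum_i\gamma_i(s_{\gamma_{i+1}}\cdots s_{\gamma_r}v)\,\beta_i^\vee .$$
By (F2), the $\beta_i^\vee$ are independent in both spaces. So in both, the fixed set of $g$ is $\{\gamma_1=\dots=\gamma_r=0\}$. This proves (1).

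For $g\in W$ take $z=0$, so that the $\gamma_i$ are roots. In (2), the roots attached to $u$ lie in the $k$-span of those attached to $w$. By (F2) they lie in their rational span, which proves (2).

Finally, $W_b$ is generated by the reflections in the roots vanishing at $b$. By (F2), this set contains every root in its rational span. This proves (3). ∎

**Lemma 2.** *Let $x,y\in C$, $H=\widetilde W_x$ and $K=\widetilde W_y$. If $P\subset\widetilde W$ is generated by reflections, then*
$$HK\cap P=(H\cap P)(K\cap P).$$

*Proof.* Let $g=uv\in P$ with $u\in H$ and $v\in K$. Let $\Pi$ be the closed chamber of $P$ containing $C$. The alcove $uC$ contains $ux=x$ and $uy=gy$, and it lies in $h\Pi$ for some $h\in P$. Thus $h^{-1}x$ and $h^{-1}gy$ lie in $\Pi$. By (F1) they equal $x$ and $y$. So $g=h\cdot h^{-1}g$ is the required factorization. The other inclusion is clear. ∎

The next lemma is the known finite case [ESW, EKLP]. We include a proof.

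**Lemma 3.** *Let $G\subset W$ be a reflection subgroup, and let $G_I,G_J$ be standard parabolic subgroups of $G$. Then $S^{G_I\cap G_J}=S^{G_I}\cdot S^{G_J}$.*

*Proof.* Put $\sigma_w=\partial_{w^{-1}w_G}f_G$. By (F5), $\partial_v\sigma_w=\delta_{v,w}$ when $\ell(v)\ge\ell(w)$, and $\partial_s\sigma_w=0$ when $ws>w$.

Let $0\ne\phi\in S^{G_I\cap G_J}$, and let $m$ be the largest length of an element $w\in G_I$ with $\partial_w\phi\neq0$. Take such a $w$ of length $m$. Every $\partial_s$ with $s\in I$ kills $\partial_w\phi$, so $\partial_w\phi\in S^{G_I}$.

If $ws<w$ for some $s\in J$, then $s\in I\cap J$ and $\partial_w\phi=\partial_{ws}\partial_s\phi=0$, a contradiction. Hence $\sigma_w\in S^{G_J}$.

The element
$$\phi-\sum_{w\in G_I,\ \ell(w)=m}(\partial_w\phi)\,\sigma_w$$
is therefore invariant under $G_I\cap G_J$. It is killed by every $\partial_v$ with $v\in G_I$ and $\ell(v)\ge m$. Induction on $m$ finishes the proof. ∎

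## 3. A fixed-point criterion

**Proposition 4.** *Let $x,y\in C$, $H=\widetilde W_x$ and $K=\widetilde W_y$. The following are equivalent:*

- (a) $S^{H\cap K}=S^H\cdot S^K$;
- (b) $Hb\cap Kb=(H\cap K)b$ *for all* $b\in V_k$;
- (c) *every element of $HK$ that fixes a point of $V_k$ also fixes a point of $E$.*

*Proof.* **(a)⇒(b).** Invariants of a finite group separate its orbits.

**(b)⇒(c).** Let $g=u^{-1}v$, with $u\in H$ and $v\in K$, have nonempty fixed set $F\subset V_k$. By (b), each $b\in F$ satisfies $ub=vb=hb$ for some $h\in H\cap K$. The affine space $F$ is not a finite union of proper affine subspaces, so one $h$ works for all $b\in F$.

Replacing $u,v$ by $h^{-1}u,h^{-1}v$, we may assume that both fix $F$ pointwise. Then $\bar u$ and $\bar v$ fix $V_k^{\bar g}$ pointwise. By Lemma 1(2), they fix $E^{\bar g}$ pointwise.

Since $u$ and $v$ have fixed points in $E$, they move every point of $E$ by a vector in $(E^{\bar g})^\perp=(1-\bar g)E$. Hence $g(0)\in(1-\bar g)E$, so $g$ fixes a point of $E$.

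**(c)⇒(b).** Suppose $ub=vb$ with $u\in H$ and $v\in K$. By (c) and Lemma 1(1), $u^{-1}v\in P(b)$. By Lemma 2, $u^{-1}v=hh'$, where $h\in H$ and $h'\in K$ both fix $b$. Then $uh=vh'^{-1}$ lies in $H\cap K$ and sends $b$ to $ub$.

**(c)⇒(a).** We must show that the finite morphism
$$\Phi:V_k/(H\cap K)\longrightarrow V_k/H\times V_k/K$$
is a closed immersion. We have just shown that it is injective on points. It remains to prove injectivity on tangent spaces.

Fix $b\in V_k$. For any finite group $\Gamma$ acting on $V_k$, the map $V_k/\Gamma_b\to V_k/\Gamma$ is étale at the image of $b$ [SGA1, V.2.2]. So the tangent map of $\Phi$ at $b$ is identified with that of
$$V_k/(H_b\cap K_b)\longrightarrow V_k/H_b\times V_k/K_b .$$
It therefore suffices to prove
$$S^{H_b\cap K_b}=S^{H_b}\cdot S^{K_b}.\tag{2}$$

Let $P=P(b)$, and let $\Pi$ be its closed chamber containing $C$. By Lemma 1(1), $H_b=P_x$ and $K_b=P_y$. By (F1), these groups are generated by the sets $I$ and $J$ of reflections in the walls of $\Pi$ through $x$ and $y$, respectively.

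The Coxeter group $G=\langle I\cup J\rangle$ has the Coxeter element
$$c=\prod_{s\in I}s\cdot\prod_{s\in J\setminus I}s\ \in HK .$$
This element fixes $b$. By (c) it fixes a point of $E$, so it has finite order. By (F4), $G$ is finite.

Taking linear parts thus identifies $G$ with a reflection subgroup of $W$ having simple reflections $I\cup J$. With $b$ as origin, $G$ acts on $V_k$ through its linear parts. Lemma 3 now gives (2). ∎

## 4. Proof of Theorem B

Apply Proposition 4 to $H=\widetilde W_a$ and $K=\widetilde W_0=W$, and write $\Omega=\Omega(a)$. The $W$-conjugates of elements of $HK$ are exactly the maps $v\mapsto wv+\lambda$ with $w\in W$ and $\lambda\in\Omega$. So condition (c) says:
$$\lambda\in(1-w)V_k\ \Longrightarrow\ \lambda\in(1-w)E\qquad(w\in W,\ \lambda\in\Omega).\tag{3}$$

**Two properties of $\Omega$.** Each $\lambda\in\Omega$ has the form $g(0)=a'-\bar ga'$, with $a'\in Wa$ and $g\in\widetilde W_{a'}$. All such vectors lie in $\Omega$.

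First, $-\lambda=\bar g(g^{-1}(0))\in\Omega$. Hence the coefficients of elements of $\Omega$ lie in $[-N(a),N(a)]$.

Second,
$$\lambda\in\Omega,\ \alpha\in R,\ \alpha(\lambda)>0\ \Longrightarrow\ \lambda-\alpha^\vee\in\Omega.\tag{4}$$
Indeed, roots take values in $[-1,1]$ on $Wa$, so $\alpha(\lambda)$ is $1$ or $2$. If it is $1$, then $\lambda-\alpha^\vee=s_\alpha\lambda$. If it is $2$, then $\alpha(a')=1$. In that case $s_{\alpha-1}\in\widetilde W_{a'}$ and $\lambda-\alpha^\vee=s_{\alpha-1}g(0)$.

**Suppose $p=0$ or $p>N(a)$.** After conjugating, we may assume that $E^w$ is the common kernel of a subset $L\subset\Delta$. Then $w\in W_L$ and $(1-w)E=\mathbb RL^\vee$.

If $\lambda\in(1-w)V_k$, then $\lambda$ lies in the $k$-span of $L^\vee$. Its coefficients outside $L$ therefore vanish in $k$. They have absolute value at most $N(a)$, so they are zero. Thus (3) holds.

**Suppose $0<p\le N(a)$.** Choose an index $i$ and an element of $\Omega$ whose $i$-th coefficient is $N(a)$. By (4), we can subtract simple coroots one at a time, staying in the finite set $\Omega$, until we reach an antidominant element. Its coefficients are all $\le0$. So some $\lambda\in\Omega$ has $i$-th coefficient exactly $p$.

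Let $L=\Delta\setminus\{\alpha_i\}$, and let $c=s_{j_1}\cdots s_{j_l}$ be a Coxeter element of $W_L$. We have
$$(1-c)\varpi_{j_t}=s_{j_1}\cdots s_{j_{t-1}}\alpha_{j_t}^\vee .$$
These vectors are unitriangular with respect to $L^\vee$, so
$$(1-c)Y=\mathbb ZL^\vee.\tag{5}$$
Hence $\lambda\in(1-c)V_k$ but $\lambda\notin(1-c)E$, and (3) fails. This proves the equivalence.

**Formula (1).** It is trivial if $\theta(a)=0$. Otherwise rescale so that $\theta(a)=1$. Then $\widetilde W_a$ is generated by $W_a$ and $s_{\theta-1}$, so its invariant ring is $\tau_{-a}S^{\langle W_a,s_\theta\rangle}$. Take $k=\mathbb C$, apply $v\mapsto-v$, and descend to $\mathbb R$. ∎

## 5. Proof of Theorem A

We first record a fact about stabilizers:
$$\text{if }n_i<p,\text{ then }\varpi_i\text{ has the same stabilizer in }Y/pY\text{ as in }Y.\tag{6}$$
Suppose $w\varpi_i\equiv\varpi_i \pmod{pY}$. Then $w\varpi_i-\varpi_i\in pY\cap\mathbb ZR^\vee=p\mathbb ZR^\vee$. So $w$ is the linear part of an element of $\widetilde W$ fixing $\varpi_i/p$. This point lies in $C$ and has $\theta(\varpi_i/p)<1$, so its stabilizer is $W_{\varpi_i}$ by (F1). This proves (6). In particular, the image of a minuscule $\mu$ in any $V_k$ has stabilizer $W_\mu$.

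### Sufficiency

Since $\mu-w\mu\in\mathbb ZR^\vee$, the group $\widetilde W_\mu$ consists of all maps $v\mapsto\mu+w(v-\mu)$ with $w\in W$. Its invariant ring is $\tau_{-\mu}S_k^W$, and $\Omega(\mu)=W\mu-W\mu$. Every $\nu\in W\mu$ satisfies $w_0\mu\le\nu\le\mu$, so $N(\mu)=N$.

By the table, all bad primes are at most $N$. Theorem B, followed by $\tau_\mu$, therefore gives the desired equality over every algebraically closed field in which $N!\neq0$. Rigidity over these fields follows.

Put $\Lambda_0=\mathbb Z[1/N!]$. For $G=W$ or $W_\mu$, choose $f_G\in S_{\Lambda_0}$ as in §2. Let $\Lambda$ be any $\Lambda_0$-algebra. Roots are primitive in $X$, so they are non-zero-divisors in $S_\Lambda$. Hence $\partial_{w_G}$ is $S_\Lambda^G$-linear, and $\phi\mapsto\partial_{w_G}(f_G\phi)$ is a projector onto $S_\Lambda^G$. It follows that $S_\Lambda^G=\Lambda\otimes_{\Lambda_0}S_{\Lambda_0}^G$.

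Consider the quotient
$$M=S_{\Lambda_0}^{W_\mu}\big/\bigl(S_{\Lambda_0}^W\cdot\tau_\mu S_{\Lambda_0}^W\bigr).$$
It is a finitely generated $S_{\Lambda_0}^W$-module, and $\Lambda\otimes M$ is the analogous quotient over $\Lambda$. By the field case, $\kappa\otimes M=0$ for every field $\kappa$ over $\Lambda_0$. So $M/\mathfrak mM=0$ for every maximal ideal $\mathfrak m$ of $S_{\Lambda_0}^W$. Nakayama's lemma gives $M=0$, and the equality holds over $\Lambda$.

### Necessity

Let $p\le N$ be prime, and let $k$ be algebraically closed of characteristic $p$. There is an index $i$ with
$$n_i<p\le m_i .$$
If $p$ is good, it exceeds every $n_i$, and we choose $i$ with $m_i=N$. If $p$ is bad, the table shows that the node of $\mu$ works, except for $E_6$ and $p=3$. There we take $i=3$, for which $n_3=2$ and $m_3=3$.

One passes from $\mu$ to $w_0\mu$ by simple reflections, each subtracting one simple coroot. So there is $\nu=w\mu$ such that the $i$-th coefficient of $\mu-\nu$ is $p$.

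Let $L=\Delta\setminus\{\alpha_i\}$, and let $c$ be a Coxeter element of $W_L$. Then $c\mu-\nu\in\mathbb ZL^\vee+pY$. By the integral identity (5), there is $b_0\in Y/pY$ with $c(b_0+\mu)=b_0+\nu$.

Choose $t\in k\setminus\mathbb F_p$, and put
$$b=b_0+t\varpi_i,\qquad b'=w^{-1}b .$$
Since $c$ fixes $\varpi_i$, we have $b'+\mu=w^{-1}c(b+\mu)$. Since $1$ and $t$ are independent over $\mathbb F_p$, (6) gives $W_b\subset W_L$.

If $b'=hb$ with $h\in W_\mu$, then $wh\in W_L$ and $wh\mu=\nu$. This is impossible, because $\mu-\nu$ has nonzero $i$-th coefficient. Thus $\mu$ is not rigid over $k$.

Finally, suppose $N!$ is not invertible in $\Lambda$. Then $\Lambda$ maps to such a field $k$ for some $p\le N$. Every element of $S_\Lambda^W\cdot\tau_\mu S_\Lambda^W$ takes the same value at $b$ and $b'$. On the other hand, for a basis $(\chi_j)$ of $X$, the coefficients of
$$\prod_{h\in W_\mu}\Bigl(T-\sum_jU_j\,h\chi_j\Bigr)$$
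lie in $S_{\mathbb Z}^{W_\mu}$ and separate the $W_\mu$-orbits in $V_k$. So the equality fails over $\Lambda$. ∎

## 6. Proof of Theorem C

The following obstruction generalizes Cornut's example in type $A_2$.

**Lemma 5.** *Let a finite group $G$ act linearly on $V$ over an infinite field, and let $a$ be rigid. For each $g\in G$, there is $u\in G_a$ that fixes $V^g$ pointwise and satisfies $uga=g^{-1}a$.*

*Proof.* For $z\in V^g$, put $b=z+ga$ and $b'=z+g^{-1}a$. Then $b=g^2b'$ and $a+b=g(a+b')$. By rigidity, $ub=b'$ for some $u\in G_a$. Since $V^g$ is not a finite union of proper affine subspaces, one $u$ works for all $z$. This $u$ has the stated properties. ∎

### Step 1: the complex case reduces to the real case

Let $a\ne0$ be rigid for an irreducible complex reflection group $G$. Choose an invariant positive definite Hermitian form. By Lemma 5,
$$\langle ga,a\rangle=\langle g^{-1}a,a\rangle=\overline{\langle ga,a\rangle}\qquad(g\in G).$$
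So the form is real-valued on the real span $V_0$ of $Ga$, which gives $V_0\cap iV_0=0$. By irreducibility, $V=V_0\oplus iV_0$.

Thus $G$ is the complexification of a real reflection group on $V_0$, and $a\in V_0$ is rigid there.

### Step 2: a rank-two condition

Let $a$ be rigid, either in the real case or in the setting of part (2), with $G=W$. We claim:

$(*)$ *Every irreducible parabolic subgroup $D\subset G$ of rank two meets $G_a$ nontrivially.*

Let $g\in D$ be a rotation of order at least $3$, and take $u$ as in Lemma 5. Then $u\in D$; in characteristic $p$ this uses Lemma 1(2). If $D\cap G_a=1$, then $u=1$. So $g^2a=a$, and $1\ne g^2\in D\cap G_a$, a contradiction.

### Step 3: condition $(*)$ forces $(G,G_a)\in\mathcal L$

The group $G_a$ is a proper parabolic subgroup; in characteristic $p$ this is Lemma 1(3). Condition $(*)$ depends only on the pair $(G,G_a)$. So we may take $a$ to be a nonzero dominant vector in the real reflection representation.

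Use coordinates in the basis of fundamental weights $\omega_j$. By $(*)$, no conjugate of $a$ has positive coordinates at two adjacent nodes.

Suppose $a$ has two positive coordinates, and choose two at minimal distance in the diagram. Reflecting successively along the path between them moves one positive coordinate next to the other, which is impossible. So, after rescaling, $a=\omega_j$. We now go through the types.

- **Types $A,D,E$.** Suppose $n_j\ge2$. Take a root $\beta$ of minimal height among those with $\alpha_j$-coefficient at least $2$. Then $\beta-\alpha_j$ is a root. The roots $\alpha_j,\beta-\alpha_j,\beta$ are the positive roots of a parabolic $A_2$, and none is orthogonal to $a$. This contradicts $(*)$, so $a$ is minuscule.

- **Types $B_n,C_n$.** Here $a$ is proportional to $(1^j,0^{n-j})$. If $2\le j\le n-1$, a conjugate of this vector begins with $(1,0,-1)$. It has trivial stabilizer in the parabolic subgroup permuting the first three coordinates. So $j=1$ or $j=n$.

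- **Type $F_4$.** Each inner node is the middle node of a Coxeter subdiagram $B_3$, so it is excluded by the previous case. At an end node, $a$ is proportional to a root. Every root lies in a parabolic $A_2$ and is orthogonal to none of its roots. So the end nodes are excluded too.

- **Types $H_3,H_4$.** Number the nodes along the path so that $s_1s_2$ has order $5$, and let $\varphi=(1+\sqrt5)/2$. In $H_3$,
$$s_1s_2s_1\omega_1=(-\varphi,1,\varphi),\qquad s_1s_2\omega_2=(-\varphi,\varphi,1).$$
This excludes $j=1,2$ in both groups. In $H_4$ we have $s_2s_1s_2s_3\omega_3=(1,-\varphi,\varphi,1)$, which excludes $j=3$. The weight $\omega_4$ is proportional to a root, and is excluded as in $F_4$. Only $(H_3,I_2(5))$ remains.

- **Dihedral types.** Both nodes give pairs in $\mathcal L$.

### Step 4: the pairs in $\mathcal L$

Now $G_a$ is a maximal parabolic subgroup. So $a$ is conjugate to a nonzero multiple of a fundamental coweight, plus a fixed vector. Generation over $\mathbb C$ therefore follows from generation over $\mathbb R$.

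**Pairs in the table.** In types $B_n$ and $C_n$ the characteristic is not $2$. In both types, $V_k$ is then the signed permutation representation plus a trivial summand, so we may exchange the two types. We may thus assume that $a$ is minuscule. By Theorem A and (6), it is generating in characteristic $0$ or $p>N$, and it is not rigid for $0<p\le N$.

**Dihedral pairs.** This case includes $G_2$ in characteristic $p\ge5$, where the reflection plane is a direct summand with a nondegenerate invariant quadratic form.

Choose coordinates in the plane with $a=(1,0)$ and $G_a$ generated by $y\mapsto-y$. The invariant form is $q=x^2+dy^2$ with $d\ne0$. Then $k[x,y]^{G_a}=k[x,q]$ and $\tau_aq-q=2x+1$. So $a$ is generating.

**The pair $(H_3,I_2(5))$.** Write $V=\mathbb R\oplus\mathbb C$, with coordinates $(x,z)$, and take $a=(1,0)$. Let $\zeta=e^{2\pi i/5}$. Then $G$ is the symmetry group of the icosahedron with vertices $\pm(\sqrt5,0)$ and $\pm(1,2\zeta^j)$, and
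$$\mathbb R[V]^{G_a}=\mathbb R[x,\ |z|^2,\ \operatorname{Re}z^5].$$
The invariant $x^2+|z|^2$ and its translate generate $x$ and $|z|^2$. Summing over the six pairs of opposite vertices gives the $G$-invariant
$$f=(\sqrt5\,x)^6+\sum_{j=0}^4(x+\zeta^{-j}z+\zeta^j\bar z)^6=60\,x\operatorname{Re}z^5+F(x,|z|^2)$$
for some polynomial $F$. Hence
$$\tau_af-f\in60\operatorname{Re}z^5+\mathbb R[x,|z|^2],$$
and $a$ is generating.

Since generating vectors are rigid, this completes the proof of Theorem C. ∎
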